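\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\sns}{\eqref{e:X}--\eqref{e:u}}
\newcommand{\del}{\partial}
\newcommand{\lap}{\triangle}
\newcommand{\grad}{\nabla}
\newcommand{\gradt}{\nabla^{\mathrm{t}}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\lhp}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hn}[2]{\|#1\|_{#2,\alpha}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[A single Picard iteration]{A single Picard iteration for
stochastically perturbed inviscid flows}
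\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iyer's theorem that the stochastic Lagrangian form
of the periodic Navier-Stokes equations has a $C^{k+1,\alpha}$ solution on a
time interval independent of the viscosity. The system is written as one
integral equation for a two-parameter family of maps, and this equation is
solved by one contraction. The iterates need not be flows, or even be
invertible, so no estimates for flows or for inverse maps are required. The
same inequalities give the $O(\sqrt{\nu t})$ inviscid limit. We also show that
the velocity is continuous in the $C^{k+1,\alpha}$ norm at all positive times,
and identify the data for which this is also true at time zero.
\end{abstract}
\maketitle

\section{Introduction}

The velocity $u$ of an unforced incompressible fluid of viscosity $\nu$ obeys
\begin{equation}\label{e:ns}
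\del_t u + (u\cdot\grad)u - \nu\lap u + \grad p = 0, \qquad \grad\cdot u = 0 .
\end{equation}
These are the Navier-Stokes equations if $\nu>0$ and the Euler equations if
$\nu=0$. Constantin \cite{ele} solved the Euler equations by using Weber's
formula, which expresses the velocity through the inverse of the flow map.
Iyer \cite{iyer} added noise to the trajectories and averaged, arriving at the
system
\begin{gather}
\label{e:X} X_t(a) = a + \int_0^t u_r(X_r(a))\,dr + \sqrt{2\nu}\,B_t,\\
\label{e:A} A_t = X_t^{-1},\\
\label{e:u} u_t = \E\,\lhp\bigl[(\gradt A_t)\,(u_0\circ A_t)\bigr].
\end{gather}
Subscripts indicate time, $B$ is a standard Brownian motion in $\R^3$, $\E$ is
the expectation, and $\lhp$ is the Leray-Hodge projection. The main theorem of
\cite{iyer} says that \sns\ has a periodic solution in H\"older spaces, with
lifespan and bounds independent of $\nu$. Constantin and Iyer \cite{ci} showed
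that its velocity solves \eqref{e:ns}.

The proof in \cite{iyer} iterates on the velocity. Each step solves
\eqref{e:X} exactly, inverts the flow, and applies \eqref{e:u}. Thus, besides
estimates for compositions and for Weber's formula, it needs H\"older bounds
for the flow, stability of the flow under a change of drift, and both of these
again for the inverse. They are obtained from Gronwall's lemma and inductions
on the number of derivatives.

The simplest later proof that we know is due to Zhang \cite{zhang}, and is set
in Sobolev spaces. By reversing time he replaces the inverse map with a
two-parameter flow. Each step still solves a stochastic differential equation,
and the proof uses derivative bounds, stability and volume preservation for
its flow. In the inviscid case the proofs of Constantin \cite{ele} and of
Pooley and Robinson \cite{pr} likewise solve a transport equation at each step.
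See \cite{fl,mp} for adaptations of these schemes to related models.\smallskip

Here we dispense with the inner problem. Let $\Phi_{s,t}$ send the position of
a particle at time $s$ to its position at time $t$, where $s$ and $t$ may come
in either order. Then \sns\ becomes
\begin{equation}\label{e:closed}
\begin{aligned}
\Phi_{s,t}(x) &= x + \sqrt{2\nu}\,(B_t-B_s) + \int_s^t u_r(\Phi_{s,r}(x))\,dr,\\
\text{where}\quad u_r &= \E\,\lhp\bigl[(\gradt\Phi_{r,0})\,(u_0\circ\Phi_{r,0})\bigr].
\end{aligned}
\end{equation}
The right hand side is an explicit function of $\Phi$. It makes sense even if
the maps $\Phi_{s,t}$ are unrelated to each other and not invertible, and we
iterate it as it stands. The time integral supplies a small factor, the noise
cancels from differences, and the relation $\Phi_{t,0}=\Phi_{0,t}^{-1}$ holds
automatically at the fixed point. All the estimates for flows and inverses
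listed above drop out. Two short lemmas remain, and neither involves time or
probability.

Several ingredients come from earlier work. The use of a two-parameter flow in
place of the inverse is Zhang's idea \cite{zhang}; iterations for equations
whose coefficients depend on the law of such a flow also appear in \cite{hrz}.
Applying Picard's theorem directly to trajectories is classical for the Euler
equations \cite[Chapter~4]{mb}, where it is done among invertible maps and
requires estimates for singular integrals that depend on the map. The
Lipschitz estimate for Weber's formula, and the integration by parts behind it,
are due to Constantin \cite[Proposition~4]{ele}, and were extended to higher
derivatives in \cite{iyer}. We reprove this estimate, and note that by
translation invariance it already implies the top order bound, which those
papers prove separately. Our main contribution is the direct iteration of
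\eqref{e:closed}.\smallskip

Section~\ref{s:results} fixes notation and states the results.
Section~\ref{s:weber} contains the two lemmas, and Section~\ref{s:exist} proves
local existence and then the inviscid limit. Section~\ref{s:ns} is a
supplement, not used in the existence proof, in which we recover \eqref{e:ns}
and settle the question of time continuity in the top norm.

\section{Notation and statement of results}\label{s:results}

Fix $\alpha\in(0,1)$ and an integer $k\geqs0$. We write $C^{j,\alpha}$ for the
space of functions on $\R^3$ with period $L$ in each variable and finite norm
\[
\hn{f}{j} = \sum_{|m|\leqs j} L^{|m|}\sup|D^m f|
 + \sum_{|m|=j} L^{j+\alpha}\sup_{x\neq y}\frac{|D^mf(x)-D^mf(y)|}{|x-y|^\alpha}.
\]
The identity map is $I$, the matrix $\grad f$ has entries
$(\grad f)_{ij}=\del_jf_i$, and $\gradt f$ is its transpose. Constants $c$
depend only on $k$ and $\alpha$ unless indicated otherwise. Integrals and
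expectations of functions are taken pointwise in $x$; the norm of an integral
is at most the integral of the norm. We use three textbook facts.
\begin{enumerate}
\item[(F1)] Products satisfy $\hn{fg}{j}\leqs c_{j,\alpha}\hn{f}{j}\hn{g}{j}$.
\item[(F2)] (Arzel\`a-Ascoli.) A closed ball of $C^{j,\beta}$ is compact in
$C^0$, and in $C^{i,\gamma}$ if $i+\gamma<j+\beta$. On such a ball, uniform
convergence is therefore the same as convergence in $C^{i,\gamma}$.
\item[(F3)] The projection $\lhp f=f-\grad\lap^{-1}\grad\cdot f$ commutes with
translations and annihilates gradients of periodic functions. It is bounded on
$L^2$ and, by the Schauder estimate for the Laplacian \cite[Chapter~4]{gt}, on
each $C^{j,\alpha}$.
\end{enumerate}

The following is the main theorem of \cite{iyer}. It is proved there for
$k\geqs1$; the case $k=0$ needs no extra work in our argument.

\begin{theorem}\label{t:exist}
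Let $u_0\in C^{k+1,\alpha}$ satisfy $\grad\cdot u_0=0$. There are $T>0$ and
$U$, depending only on $k$, $\alpha$, $L$ and $\hn{u_0}{k+1}$, such that for
every $\nu\geqs0$ the system \sns\ has a solution $u$, $X=I+\lambda$ on $[0,T]$
with
\[
\sup_{0\leqs t\leqs T}\hn{u_t}{k+1}\leqs U .
\]
The process $\lambda$ is adapted, each of its paths lies in
$C([0,T],C^{k+1,\alpha})$, and $u\in C([0,T],C^{k+1,\beta})$ for every
$\beta<\alpha$.
\end{theorem}

The proof gives $U=c\hn{u_0}{k+1}$ and $T=L/(cU)$. It also gives the rate of
convergence as $\nu\to0$ found in \cite{iyer}.

\begin{prop}\label{p:limit}
Let $u$ and $\bar u$ be the solutions constructed in Theorem~\ref{t:exist} with
viscosities $\nu$ and $0$ respectively. Then
\[
\hn{u_t-\bar u_t}{k}\leqs \tfrac{5U}{L}\sqrt{\nu t}
\qquad\text{for } 0\leqs t\leqs T.
\]
\end{prop}

One point of the statement needs comment. In \cite{iyer} the regularity of $u$
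is written $u\in C([0,T],C^{k+1,\alpha})$. The proof there explains this as
spatial $C^{k+1,\alpha}$ regularity together with continuity in time, and its
iteration converges in the $C^{k,\alpha}$ norm. Theorem~\ref{t:exist} contains
that conclusion. If the notation is read instead as continuity in the
$C^{k+1,\alpha}$ \emph{norm}, the assertion can be false at $t=0$. The next
result proves it in every case in which it is true.

\begin{prop}\label{p:cont}
Let $u_0$ be as above, and let $u,X$ be any solution of \sns\ on $[0,T]$ with
$u$ continuous in $(x,t)$ and bounded in $C^{k+1,\alpha}$. Then $u$ solves
\eqref{e:ns} in the form
\begin{equation}\label{e:mild}
u_t = e^{\nu t\lap}u_0-\int_0^t e^{\nu(t-s)\lap}\,\lhp[(u_s\cdot\grad)u_s]\,ds .
\end{equation}
If $\nu>0$, then $u$ is continuous in the $C^{k+1,\alpha}$ norm on $(0,T]$. It
is continuous in that norm at $t=0$ if and only if $u_0$ lies in the closure of
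$C^\infty$ in $C^{k+1,\alpha}$.
\end{prop}

The derivatives of order $k+1$ of a function in this closure have modulus of
continuity $o(r^\alpha)$. Thus if $u_0=(f(x_2),0,0)$ with
$f^{(k+1)}(y)=|y|^\alpha$ near $y=0$, no solution is norm continuous at $t=0$.

\section{Bounds for compositions and the Weber operator}\label{s:weber}

From now on $L=1$. The general case follows on replacing $u_t(x)$ by
$u_{Lt}(Lx)$, $X_t(a)$ by $L^{-1}X_{Lt}(La)$, $B_t$ by $L^{-1/2}B_{Lt}$ and
$\nu$ by $\nu/L$.

\begin{defn}
Let $\K$ be the closed unit ball of the $C^{k+1,\alpha}$ vector fields, equipped
with the $C^{k,\alpha}$ distance, and let
\[
\G=\{\,I+y+\phi \;:\; y\in\R^3,\ \phi\in\K\,\}.
\]
The Weber operator is $\W(g)=\lhp[(\gradt g)\,(u_0\circ g)]$.
\end{defn}

By (F2), $\K$ is a compact metric space. The set $\G$ is convex and invariant
under $g\mapsto g(\cdot+y)$, and its elements satisfy $\hn{\grad g}{k}\leqs c$.

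\begin{lemma}\label{l:comp}
There is $c_0=c_0(k,\alpha)\geqs1$ such that for all $g,h\in\G$,
\begin{align}
\label{e:comp1} \hn{f\circ g}{j}&\leqs c_0\hn{f}{j}\qquad(0\leqs j\leqs k+1),\\
\label{e:comp2} \hn{f\circ g-f\circ h}{k}&\leqs c_0\hn{f}{k+1}\hn{g-h}{k}.
\end{align}
\end{lemma}

\begin{proof}
For $j=0$, \eqref{e:comp1} holds because $g$ is Lipschitz with constant $c$.
The step from $j$ to $j+1$ follows from
$\grad(f\circ g)=((\grad f)\circ g)\,\grad g$ and (F1). Since $\G$ is convex,
\eqref{e:comp2} follows from \eqref{e:comp1}, (F1) and
\[
f\circ g-f\circ h=\int_0^1\bigl[(\grad f)\circ(h+\theta(g-h))\bigr]\,(g-h)\,d\theta .
\qedhere
\]
\end{proof}

\begin{lemma}\label{l:weber}
There is $c_1=c_1(k,\alpha)$ such that, with $U=c_1\hn{u_0}{k+1}$, all
$g,h\in\G$ satisfy
\[
\hn{\W(g)-\W(h)}{k}\leqs U\hn{g-h}{k}
\qquad\text{and}\qquad
\hn{\W(g)}{k+1}\leqs U .
\]
\end{lemma}

\begin{proof}
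The function $(g-h)\cdot(u_0\circ h)$ is periodic, so $\lhp$ annihilates its
gradient, which is $\gradt(g-h)\,(u_0\circ h)+\gradt(u_0\circ h)\,(g-h)$. Hence
\begin{equation}\label{e:diff}
\W(g)-\W(h)=\lhp\bigl[(\gradt g)\,(u_0\circ g-u_0\circ h)-\gradt(u_0\circ h)\,(g-h)\bigr].
\end{equation}
By (F1), (F3) and Lemma~\ref{l:comp}, the $C^{k,\alpha}$ norm of the right hand
side is at most $c\hn{u_0}{k+1}\hn{g-h}{k}$. This is the first inequality. The
same facts give $\hn{\W(g)}{k}\leqs c\hn{u_0}{k+1}$.

Now take $h=g(\cdot+\varepsilon e_i)$ with $\varepsilon>0$. Then
$\W(h)=\W(g)(\cdot+\varepsilon e_i)$ and
$\hn{h-g}{k}\leqs\varepsilon\hn{\del_ig}{k}\leqs c\varepsilon$. So the first
inequality bounds the difference quotients of $\W(g)$ in $C^{k,\alpha}$ by
$c\hn{u_0}{k+1}$. By (F2) their distributional limit $\del_i\W(g)$ lies in
$C^{k,\alpha}$ and obeys the same bound. This proves the second inequality.
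\end{proof}

\section{Local existence for the stochastic system}\label{s:exist}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Write $b_t=\sqrt{2\nu}\,B_t$. If $u_0=0$, take $u=0$ and $\lambda=b$. Otherwise
let $U$ be as in Lemma~\ref{l:weber} and put $T=1/(4c_0U)$. We realize $B$ on
the space $\Omega$ of continuous paths $[0,T]\to\R^3$ starting at $0$, with the
uniform norm and Wiener measure. Let $\F$ be the set of families
\[
\Phi_{s,t}=I+b_t-b_s+\phi_{s,t}\qquad(s,t\in[0,T])
\]
for which $(B,s,t)\mapsto\phi_{s,t}$ is a continuous map from
$\Omega\times[0,T]^2$ to $\K$. Each $\Phi_{s,t}$ lies in $\G$. As $\K$ is
compact, $\F$ is complete under the metric
\[
d(\Phi,\Psi)=\sup_{B,s,t}\hn{\Phi_{s,t}-\Psi_{s,t}}{k}.
\]
For $\Phi\in\F$ define
\[
u^\Phi_t=\E\,\W(\Phi_{t,0}),\qquad
(\Gamma\Phi)_{s,t}=I+b_t-b_s+\int_s^t u^\Phi_r\circ\Phi_{s,r}\,dr .
\]

\emph{$\Gamma$ maps $\F$ to itself.} By Lemma~\ref{l:weber},
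$\W(\Phi_{t,0})(x)$ is bounded and continuous in $(B,t,x)$, so $u^\Phi$ is well
defined and continuous in $(x,t)$. The same lemma gives
$\hn{u^\Phi_t}{k+1}\leqs U$. By \eqref{e:comp1} the integral in $\Gamma\Phi$ has
$C^{k+1,\alpha}$ norm at most $c_0UT=\frac14$, so it lies in $\K$. It is
continuous in $(B,s,t,x)$ and periodic in $x$, hence continuous as a map into
$\K$ by (F2).

\emph{$\Gamma$ is a contraction.} For $\Phi,\Psi\in\F$, the two lemmas give
\begin{equation}\label{e:key}
\begin{aligned}
&\hn{u^\Phi_r\circ\Phi_{s,r}-u^\Psi_r\circ\Psi_{s,r}}{k}\\
&\qquad\leqs \hn{(u^\Phi_r-u^\Psi_r)\circ\Phi_{s,r}}{k}
 +\hn{u^\Psi_r\circ\Phi_{s,r}-u^\Psi_r\circ\Psi_{s,r}}{k}\\
&\qquad\leqs c_0U\,\E\hn{\Phi_{r,0}-\Psi_{r,0}}{k}+c_0U\hn{\Phi_{s,r}-\Psi_{s,r}}{k}.
\end{aligned}
\end{equation}
Integrating in $r$, we get
$d(\Gamma\Phi,\Gamma\Psi)\leqs2c_0UT\,d(\Phi,\Psi)=\frac12d(\Phi,\Psi)$.

\emph{The fixed point is a solution.} Let $\Phi=\Gamma\Phi$, and set
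$u=u^\Phi$, $X_t=\Phi_{0,t}$ and $A_t=\Phi_{t,0}$. Then \eqref{e:X} and
\eqref{e:u} hold by definition, and the initial value of $u$ is $\W(I)=u_0$. To
check \eqref{e:A}, fix the path $B$. Each curve $z_r=\Phi_{s,r}(x)$ satisfies
$\frac{d}{dr}(z_r-b_r)=u_r(z_r)$. If two solutions $z,z'$ of this equation on a
subinterval of $[0,T]$ agree at one time, then
\[
\sup|z-z'|\leqs UT\sup|z-z'|\leqs\tfrac14\sup|z-z'|,
\]
so they coincide. The solutions $r\mapsto\Phi_{t,r}(\Phi_{s,t}(x))$ and
$r\mapsto\Phi_{s,r}(x)$ agree at $r=t$. Evaluating them at $r=s$ gives
$\Phi_{t,s}\circ\Phi_{s,t}=I$ for all $s,t$, and in particular $A_t=X_t^{-1}$.

Since $u$ is deterministic, the same uniqueness shows that $X_t$ depends only on
$B|_{[0,t]}$, so $X$ is adapted. By \eqref{e:X} and \eqref{e:comp1},
\[
\hn{\lambda_t-\lambda_s}{k+1}\leqs c_0U|t-s|+|b_t-b_s|,
\]
so $\lambda\in C([0,T],C^{k+1,\alpha})$. Finally, $u$ is continuous and bounded
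by $U$ in $C^{k+1,\alpha}$, so $u\in C([0,T],C^{k+1,\beta})$ for $\beta<\alpha$
by (F2).
\end{proof}

The inviscid limit follows by averaging \eqref{e:key} over the paths instead of
taking its supremum.

\begin{proof}[Proof of Proposition~\ref{p:limit}]
Let $\Phi$ and $\Psi$ be the fixed points with viscosities $\nu$ and $0$. Both
take values in $\G$, so \eqref{e:key} applies to them. Fix $\tau\leqs T$ and put
\[
\delta=\sup_{s,t\leqs\tau}\E\hn{\Phi_{s,t}-\Psi_{s,t}}{k}<\infty .
\]
Subtract the two fixed point equations and use \eqref{e:key} together with
$\E|b_t-b_s|\leqs\sqrt{6\nu\tau}$. This gives
$\delta\leqs\sqrt{6\nu\tau}+\frac12\delta$. By Lemma~\ref{l:weber},
$\hn{u_\tau-\bar u_\tau}{k}\leqs U\delta\leqs 5U\sqrt{\nu\tau}$.
\end{proof}

\section{The Navier-Stokes equations and continuity in time}\label{s:ns}

That solutions of \sns\ satisfy \eqref{e:ns} is the theorem of Constantin and
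Iyer \cite{ci}. We include a derivation to keep the paper self-contained. As in
\cite[Section~3]{ci}, we subtract the Brownian path to obtain an ordinary flow.
We then use \eqref{e:diff} and independence of increments in place of the
generalized It\^o formula.

\begin{proof}[Proof of Proposition~\ref{p:cont}]
By (F2), $\grad u$ is continuous. For each path, $X_s-b_s$ is the flow of the
vector field $u_s(\cdot+b_s)$. By the classical theory of ordinary differential
equations its inverse $Z_s=A_s(\cdot+b_s)$ is $C^1$ in $(x,s)$, satisfies
$\del_sZ_s=-(\grad Z_s)\,u_s(\cdot+b_s)$, and has spatial gradient bounded
independently of the path. Fix $t$, and for $0\leqs s\leqs t$ let
\[
g_s=Z_s(\cdot-b_t)=A_s(\cdot+b_s-b_t).
\]
Then $g_0=I-b_t$, $g_t=A_t$ and
$\del_sg_s=-[(\grad A_s)\,u_s](\cdot+b_s-b_t)$.

Identity \eqref{e:diff} holds in $L^2$ for any $C^1$ maps $g,h$ that differ from
$I$ by periodic functions. Apply it to $g_{s+\varepsilon}$ and $g_s$, and divide
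by $\varepsilon$. The expression inside $\lhp$ converges uniformly as
$\varepsilon\to0$. Hence $s\mapsto\W(g_s)$ is $C^1$ with values in $L^2$, and
\[
\del_s\W(g_s)=-\lhp[S_su_s](\cdot+b_s-b_t),
\]
where
\[
S_s=(\gradt A_s)\,\grad(u_0\circ A_s)-\gradt(u_0\circ A_s)\,\grad A_s .
\]
Integration over $[0,t]$ yields
\begin{equation}\label{e:path}
\W(A_t)=u_0(\cdot-b_t)-\int_0^t\lhp[S_su_s](\cdot+b_s-b_t)\,ds .
\end{equation}

In the sense of distributions $S_s=\grad w-\gradt w$, where
$w=(\gradt A_s)(u_0\circ A_s)$. This is the product rule if $A_s$ is smooth, and
follows in general by approximating $A_s$ in $C^1$. Adding a gradient to $w$
does not change $\grad w-\gradt w$, so we may replace $w$ by $\W(A_s)$. Thus
\eqref{e:u} gives $\E S_s=\grad u_s-\gradt u_s$, and
\[
\E\,\lhp[S_su_s]=\lhp\bigl[(u_s\cdot\grad)u_s-\tfrac12\grad|u_s|^2\bigr]
=\lhp[(u_s\cdot\grad)u_s].
\]
Now take expectations in \eqref{e:path}, whose integrand is bounded in $L^2$.
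Since $S_s$ depends only on $B|_{[0,s]}$, it is independent of $b_s-b_t$.
Averaging over this Gaussian shift applies $e^{\nu(t-s)\lap}$, and
\eqref{e:mild} follows.\smallskip

Suppose now that $\nu>0$, and fix $\beta\in(\alpha,1)$. The heat kernel bounds
$\|\grad^je^{\tau\lap}f\|_{C^0}\leqs c\tau^{-j/2}\|f\|_{C^0}$ for $j=0,1,2$
imply
\[
\|e^{\tau\lap}f\|_{k+1,\beta}\leqs c_\beta\bigl(1+\tau^{-(1+\beta)/2}\bigr)\hn{f}{k}.
\]
The right hand side is integrable at $\tau=0$, and
$\lhp[(u_s\cdot\grad)u_s]$ is bounded in $C^{k,\alpha}$. So by \eqref{e:mild}
the difference $u_t-e^{\nu t\lap}u_0$ is bounded in $C^{k+1,\beta}$. It is also
continuous in $(x,t)$, and hence belongs to $C([0,T],C^{k+1,\alpha})$ by (F2).

It remains to consider $e^{\nu t\lap}u_0$. This function is smooth in $(x,t)$
for $t>0$, and so is norm continuous there. If it converges to $u_0$ in
$C^{k+1,\alpha}$ as $t\to0$, then $u_0$ is a limit of smooth functions.
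Conversely, such convergence holds for smooth data, and extends to their closure
because $e^{\nu t\lap}$ does not increase the $C^{k+1,\alpha}$ norm.
\end{proof}

\begin{rem*}
With $\nu=0$, formula \eqref{e:mild} shows that the field $\bar u$ of
Proposition~\ref{p:limit} is the classical solution of the Euler equations with
initial velocity $u_0$. For those equations the closure of $C^\infty$ in
$C^{1,\alpha}$ plays a similar role in the question of continuous dependence on
the data; see \cite{my}.
\end{rem*}

\end{document}
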